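\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlem}[theorem]{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title{A linear Borel lifting without a Borel lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 28A51}

\begin{document}

\begin{abstract}
It is consistent that Lebesgue measure has a linear Borel lifting but no Borel
lifting. In our model every probability space whose measure algebra has at most
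continuum many elements has a linear lifting, while neither the measure algebra
nor the category algebra has a lifting with projective values.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our purpose is to separate the two forms of the Borel lifting problem.

\begin{theorem}\label{main}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a c.c.c.\
forcing notion of size $\aleph_2$ which forces $2^{\aleph_0}=\aleph_2$ and the
following.
\begin{enumerate}
\item[(A)] Every probability space, complete or not, of Maharam type at most
$\aleph_2$ has a linear lifting. In particular Lebesgue measure has a linear
Borel lifting.
\item[(B)] For no c.c.c.\ $\sigma$-ideal $I$ does ${\rm Borel}(2^\omega)/I$ have
a projective lifting. In particular neither Lebesgue measure nor Baire category
has a Borel lifting.
\end{enumerate}
\end{theorem}

On a complete probability space a linear lifting $\rho$ can always be turned into
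a lifting (see A.~and C.~Ionescu Tulcea \cite{IT}). For each point $z$ one
extends the filter $\{A:\rho(1_A)(z)=1\}$ to an ultrafilter. No care is needed in
these choices, because the null ideal is full. Theorem \ref{main} shows that
without fullness the implication is unprovable even for the Borel sets of the
line.

Under CH there is a Borel lifting (von Neumann and Stone \cite{NS}), and in fact
every probability space of Maharam type at most $\aleph_2$ has a lifting
(Mokobodzki \cite{Mo}; see Fremlin \cite[\S535]{Fr}). Carlson, Frankiewicz and
Zbierski \cite{CFZ} obtained a Borel lifting with $2^{\aleph_0}=\aleph_2$. In the
other direction, it is consistent that there is no Borel lifting (Shelah
\cite{Sh83}), no projective lifting (Burke and Just \cite{BJ}), and no linear
Borel lifting (Burke and Shelah \cite{BS}). Shelah \cite{Sh636} found in ZFC a
full c.c.c.\ $\sigma$-ideal with no lifting. As far as we know, no model was
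known in which the linear and the multiplicative Borel problems have different
answers.

We prove (B) in \S1. The idea of killing a lifting by a generic set, which is
constant on a set in the ultrafilter of each of many points, comes from
\cite{Sh83}. However, we use finite conditions and no oracles, and the forcing
does not depend on the liftings to be killed. In \S2 we carry one linear lifting
through all the stages. The reason this can be done is that an ultrafilter must
choose between a Cohen set and its complement, whereas a mean can give weight
$1/2$ to both.
\medskip

\noindent{\bf Notation:}\quad A \emph{linear lifting} for a probability space
$(\Omega,\Sigma,\lambda)$ is a positive linear map $\rho$ from
$L^\infty(\lambda)$ to the bounded $\Sigma$-measurable functions such that
$\rho(1)=1$ and $\rho(Y)$ represents $Y$. A \emph{$\sigma$-ideal} in (B) is a
proper $\sigma$-ideal of Borel sets containing the singletons. A
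\emph{projective lifting} for it is a Boolean homomorphism $\theta$ from
${\rm Borel}(2^\omega)/I$ to the projective subsets of $2^\omega$ such that each
$\theta([A])\triangle A$ is included in a member of $I$.

The set $\Q$ carries the discrete topology, $T=\Q^{<\omega}$, and
$Z=\Q^\omega\times\Q^\omega$. For $x\in\Q^\omega$ let
$b(x)=\{x\rest n:n<\omega\}$. In forcing, $q\le p$ means that $q$ is stronger.

\section{The proof of Theorem \ref{main}(B)}

\begin{lemma}\label{branches}
Suppose that
\begin{enumerate}
\item[(a)] $I$ is a c.c.c.\ $\sigma$-ideal with a projective lifting $\theta$,
\item[(b)] $|S|=\aleph_2$, and $x_\alpha\in\Q^\omega$ is not eventually zero for
$\alpha\in S$.
\end{enumerate}
Then there are an uncountable $E\subseteq S$, points $z_\alpha\in Z$ for
$\alpha\in E$, and a homomorphism $\chi$ from $\mathcal P(T)$ to the projective
subsets of $Z$, such that for $\alpha\in E$ the ultrafilter
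$\{A\subseteq T:z_\alpha\in\chi(A)\}$ is non-principal and contains
$b(x_\alpha)$.
\end{lemma}

\begin{proof}
One member of $I$ covers $\theta([U])\triangle U$ for all clopen $U$. Its
complement is an uncountable Borel set, so it includes a Cantor set $C$. Let
$r:2^\omega\to C$ be a continuous retraction, and identify $Z$ with a dense
$G_\delta$ subset of $C$. Let $D\subseteq Z$ be the dense set of pairs of
eventually zero sequences. The algebra ${\rm Borel}(2^\omega)/I$ is complete. So
by Sikorski's extension theorem the map $U\cap D\mapsto[r^{-1}U]$, for clopen
$U\subseteq C$, extends to a homomorphism $h$ on $\mathcal P(D)$. Put
$\varphi(A)=\theta(h(A))\cap C$. Then $\varphi(U\cap D)=U$ for clopen
$U\subseteq C$. Hence the ultrafilter
$\mathcal U_z=\{A\subseteq D:z\in\varphi(A)\}$ converges to $z$.

Let $\Delta(d,x)$ be the length of the common initial segment of $d$ and $x$. Call
a pair $(\alpha,\beta)\in S^2$ \emph{left} if
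\[\{(d,d')\in D:\Delta(d,x_\alpha)\ge\Delta(d',x_\beta)\}\in
\mathcal U_{(x_\alpha,x_\beta)}.\]
Both lengths are finite, and they tend to infinity along this ultrafilter.

Suppose that for some $\beta$ the set $E=\{\alpha:(\alpha,\beta)\text{ is
left}\}$ is uncountable. Then put $z_\alpha=(x_\alpha,x_\beta)$ and
$f(d,d')=d\rest\Delta(d',x_\beta)$.

Otherwise fix $S'\subseteq S$ of size $\aleph_1$. For every $\beta$ there is
$\alpha\in S'$ with $(\alpha,\beta)$ not left. So for some $\alpha$ the set
$E=\{\beta:(\alpha,\beta)\text{ is not left}\}$ has size $\aleph_2$. Then put
$z_\beta=(x_\alpha,x_\beta)$ and $f(d,d')=d'\rest\Delta(d,x_\alpha)$.

In both cases $\chi(A)=\varphi(f^{-1}A)\cap Z$ is as required.
\end{proof}

\begin{remark}
The counting above is that of Sierpi\'nski's theorem on decompositions of the
plane \cite{Si}. The first paragraph also shows, in ZFC, that a Borel lifting for
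measure gives one for category. Indeed, for $d\in D$ choose an ultrafilter
$\mathcal W_d$ of regular open subsets of $C$ converging to $d$. The homomorphism
$U\mapsto\varphi(\{d:U\in\mathcal W_d\})$ fixes the clopen sets, so it sends $U$
to a set between $U$ and its closure. This may well be folklore. We do not know
whether the converse holds.
\end{remark}

From now on the ground model $V$ satisfies $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_2$. Let $S_0$ be the set of ordinals below $\omega_2$ of
cofinality $\omega$. Let $S_2$ be the set of ordinals in $(\omega_1,\omega_2)$ of
cofinality $\omega_1$, and let $S_1=\omega_2\setminus(S_0\cup S_2)$. For
$\gamma\in S_2$ fix two increasing sequences:
\begin{itemize}
\item $\langle\ell(\gamma,\xi):\xi<\omega_1\rangle$ in $S_1$, cofinal in $\gamma$
(the \emph{ladder} of $\gamma$);
\item $\langle e(\gamma,\xi):\xi<\omega_1\rangle$ in $S_0\cap\ell(\gamma,0)$.
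\end{itemize}
Splitting $S_2$ into $\aleph_2$ stationary sets, we arrange that every increasing
$\omega_1$-sequence from $S_0$ is $e(\gamma,\cdot)$ for stationarily many
$\gamma$.

\begin{definition}\label{forcing}
(1) A condition $p\in P$ consists of a \emph{height} $n<\omega$, a finite set
$u\subseteq\omega_2$, and
\begin{enumerate}
\item[(a)] $x_\alpha\in\Q^n$ for $\alpha\in u\cap S_0$, and $c_\alpha\in2^n$ for
$\alpha\in u\cap S_1$,
\item[(b)] for $\gamma\in u\cap S_2$, finite partial functions $t_\gamma$ from
$\Q^{<n}$ to $2$ and $h_\gamma$ from $\omega_1$ to $2\times2\times\omega$.
\end{enumerate}
If $h_\gamma(\xi)=(i,j,k)$, we say that $p$ makes a \emph{promise} at
$(\gamma,\xi)$ with \emph{sign} $i$. We require:
\begin{enumerate}
\item[(c)] if $h_\gamma(\xi)=(i,j,k)$, then $e=e(\gamma,\xi)$ and
$\ell=\ell(\gamma,\xi)$ belong to $u$, and $t_\gamma(x_e\rest l)=i$ whenever
$k\le l<n$ and $c_\ell(l)=j$;
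\item[(d)] for each $\gamma$, the sequences $x_{e(\gamma,\xi)}$ for
$\xi\in\dom h_\gamma$ are distinct.
\end{enumerate}

(2) $q\le p$ if $n^q\ge n^p$, $u^q\supseteq u^p$, each function of $q$ extends
the corresponding function of $p$, and $x^q_\alpha(l)<x^q_\beta(l)$ whenever
$\alpha<\beta$ are in $u^p\cap S_0$ and $n^p\le l<n^q$.

(3) A set $J\subseteq\omega_2$ from $V$ is \emph{closed} if
\begin{enumerate}
\item[(i)] every ordinal on the ladders of two different members of $J$ is in $J$,
\item[(ii)] $\gamma,\ell(\gamma,\xi)\in J$ implies $e(\gamma,\xi)\in J$.
\end{enumerate}
For closed $J$ let $P_J=\{p:u^p\subseteq J\}$. We obtain $p\rest J\in P_J$ from
$p$ by dropping the coordinates outside $J$ and the promises with
$\ell(\gamma,\xi)\notin J$.
\end{definition}

Every ordinal $\alpha\le\omega_2$ is closed. Two different ladders have countable
intersection, so the least closed superset of a countable set is countable.

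\begin{proposition}\label{basic}
\begin{enumerate}
\item If $p$ makes no promise at $(\gamma,\xi)$ and $i,j<2$, then some extension
of $p$ has $h_\gamma(\xi)=(i,j,k)$ for some $k$.
\item $P$ satisfies the c.c.c.
\item If $J$ is closed, $q\in P_J$ and $q\le p\rest J$, then $p$ and $q$ have a
common extension which makes only the promises of $p$ and $q$. Consequently $P_J$
is a complete suborder of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
We can raise the height by one as follows. Give the $x_\alpha$ new values that
increase with $\alpha$, extend the $c_\alpha$ arbitrarily, and put
$t_\gamma(x_{e(\gamma,\xi)}\rest n)=i$ for each promise with sign $i$. After this
all the $x_\alpha$ are distinct. The same procedure produces a condition if (d)
is weakened to: promises at the same $\gamma$ with equal sequences have equal
signs.

(1) Put $\gamma$, $e(\gamma,\xi)$ and $\ell(\gamma,\xi)$ into $u$, raise the
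height, and let $k$ be the new height.

(2) Among uncountably many conditions the $\Delta$-system lemma gives two of the
same height with the following properties. On their common coordinates the
$x_\alpha,c_\alpha,t_\gamma$ are equal, the $h_\gamma$ are compatible, and the
sets of pairs $(x_{e(\gamma,\xi)},i)$ coming from promises at $\gamma$ are equal.
Take their union and raise the height.

(3) First raise the height of $q$, to $n>n^p$. We extend the coordinates of $p$
outside $J$ to height $n$. For the $x_\alpha$ choose rationals which do not occur
in $q$ and which respect the order on $u^p\cap S_0$. An ordinal
$\alpha\in u^p\cap S_1\setminus J$ is on the ladder of at most one $\gamma\in J$.
If $\alpha=\ell(\gamma,\xi)$ and $h^p_\gamma(\xi)=(i,j,k)$, extend $c_\alpha$ by
the constant $1-j$, so that this promise demands nothing new. Otherwise extend
$c_\alpha$ arbitrarily. For $\gamma\in u^p\cap S_2\setminus J$ and each promise
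at $(\gamma,\xi)$ with sign $i$, put $t_\gamma(x_{e(\gamma,\xi)}\rest l)=i$ for
$n^p\le l<n$. There is no conflict, by (d). Together with $q$ and the promises of
$p$, this is the required condition. The last assertion follows, since
restriction preserves the order and is the identity on $P_J$.
\end{proof}

Let $G\subseteq P$ be generic, $G_J=G\cap P_J$, and $V_\alpha=V[G_\alpha]$. Then
CH holds in $V_\alpha$ for $\alpha<\omega_2$, and $2^{\aleph_0}=\aleph_2$ in
$V[G]$. Taking unions over $G$ we get $x_\alpha\in\Q^\omega$,
$c_\alpha\in2^\omega$, $X_\gamma:T\to2$ (from the $t_\gamma$) and
$H_\gamma:\omega_1\to2\times2\times\omega$ (from the $h_\gamma$). No $x_\alpha$
is eventually zero, and for $\alpha<\beta$ we have $x_\alpha(l)<x_\beta(l)$ for
all large $l$.

\begin{proposition}\label{steps}
$V_{\alpha+1}$ is a generic extension of $V_\alpha$ by the following c.c.c.\
forcing $Q_\alpha$.
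\begin{enumerate}
\item For $\alpha\in S_0$, conditions are pairs $(s,F)$ with $s\in T$ and
$F\subseteq S_0\cap\alpha$ finite. An extension enlarges both, and each new value
$s(l)$ exceeds $x_\beta(l)$ for all $\beta$ in the old $F$. The generic sequence
is $x_\alpha$.
\item For $\alpha\in S_1$, it is Cohen forcing $2^{<\omega}$, with generic real
$c_\alpha$.
\item For $\alpha=\gamma\in S_2$, conditions are pairs $q=(t,h)$ of finite partial
functions, from $T$ to $2$ and from $\omega_1$ to $2\times2\times\omega$, such
that
\[\hat q=t\cup\{(x_{e(\gamma,\xi)}\rest l,\,i):h(\xi)=(i,j,k),\ l\ge k,\
c_{\ell(\gamma,\xi)}(l)=j\}\]
is a function. They are ordered by extension in both coordinates. The generic
filter is the set of finite $(t,h)$ with $t\subseteq X_\gamma$ and
$h\subseteq H_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Send $p\in P_{\alpha+1}$ with $\alpha\in u^p$ to the pair formed by
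$p\rest\alpha$ and, respectively, $(x^p_\alpha,u^p\cap S_0\cap\alpha)$,
$c^p_\alpha$, or $(t^p_\alpha,h^p_\alpha)$. This is an order embedding into
$P_\alpha*\dot Q_\alpha$; in case (3) use (c) and (d). To see that its range is
dense, extend a given first coordinate until it decides the second, contains the
relevant ordinals, has distinct $x_\beta$'s and is high enough. Then fill in the
second coordinate up to that height. Finally $Q_\alpha$ is c.c.c.\ because
$P_{\alpha+1}$ is.
\end{proof}

\begin{lemma}\label{proj}
Let $J^*$ be closed, and consider a statement of second order arithmetic whose
real parameters have $P_{J^*}$-names. The conditions of $P_{J^*}$ which decide it
in $P$ are dense in $P_{J^*}$.
\end{lemma}

\begin{proof}
By the c.c.c., the parameters have $P_J$-names for a countable closed
$J\subseteq J^*$. So it suffices to assign to each formula $\varphi$ a formula
$\varphi^*$ such that, for all countable closed $J$ and reals $\bar r\in V[G_J]$,
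\[V[G]\models\varphi(\bar r)\quad\Longleftrightarrow\quad
H(\aleph_1)^{V[G_J]}\models\varphi^*(\bar r).\]
Only real quantifiers need attention. Let $(\exists y\,\varphi)^*$ say that Cohen
forcing forces $\exists y\,\varphi^*$. Every real of $V[G]$ lies in some
$V[G_{J'}]\ne V[G_J]$ with $J'\supseteq J$ countable and closed. Since $P_{J'}$
is countable, such a model is an extension of $V[G_J]$ by one Cohen real. The
equivalence now follows from the induction hypothesis and the homogeneity of
Cohen forcing.
\end{proof}

\begin{theorem}\label{partB}
Clause {\rm(B)} of Theorem \ref{main} holds in $V[G]$.
\end{theorem}

\begin{proof}
Suppose not, and apply \ref{branches} to $\langle x_\alpha:\alpha\in S_0\rangle$.
We may assume that $E$ has order type $\omega_1$. Work below a condition in $G$
which forces this and decides $\sup E$. By the c.c.c., the set of possible
members of $E$ has countable intersection with each ordinal below $\sup E$. So it
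is the range of an increasing $\omega_1$-sequence $e\in V$. Let $E'=e^{-1}E$, and
let $z'_\xi=z_{e(\xi)}$ for $\xi\in E'$. Fix $\beta<\omega_2$ with
$\langle z'_\xi:\xi\in E'\rangle\in V_\beta$.

For $\xi\in E'$ and $\alpha\in S_1$, let $j(\xi,\alpha)$ be the unique $j<2$ such
that
\[z'_\xi\in\chi(\{x_{e(\xi)}\rest l:c_\alpha(l)=j\}).\]
By the c.c.c.\ there is a club of $\omega_2$ in $V$ such that, for $\gamma$ in
it, the restriction of $j$ to $E'\times(S_1\cap\gamma)$ belongs to $V_\gamma$.
Choose $\gamma\in S_2$ in this club with $\gamma>\beta$ and $e(\gamma,\cdot)=e$.
Put $j(\xi)=j(\xi,\ell(\gamma,\xi))$ and $B=\chi(X_\gamma^{-1}\{1\})$. The
ultrafilters in \ref{branches} are non-principal, so
\begin{enumerate}
\item[$(*)$] if $\xi\in E'$ and $H_\gamma(\xi)=(i,j(\xi),k)$, then $z'_\xi\in B$
if and only if $i=1$.
\end{enumerate}

Fix a $P_\beta$-name for $\langle z'_\xi:\xi\in E'\rangle$, a $P_\gamma$-name for
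$\langle j(\xi):\xi\in E'\rangle$, and a projective definition of $B$. Let $p$
force $(*)$ and that $E'$ is uncountable. Take a countable closed
$J\supseteq u^p\cup\{\gamma\}$ such that the parameter of $B$ has a $P_J$-name.
There are $\xi$ and $p'\le p$ such that $p'$ forces $\xi\in E'$, and
$\ell^*=\ell(\gamma,\xi)$ is neither in $J\cup\beta$ nor on the ladder of another
member of $J$. Then
\[J^*=S_0\cup(S_1\setminus\{\ell^*\})\cup J\cup\beta\]
is closed and omits $\ell^*$. The condition $p'\rest J^*$ extends $p$ and
$p'\rest\beta$, so it forces $\xi\in E'$. By \ref{proj} it has an extension
$q\in P_{J^*}$ which decides whether $z'_\xi\in B$.

Let $r\le q\rest\gamma$ in $P_\gamma$ decide $j(\xi)$. Neither $q$ nor $r$ makes
a promise at $(\gamma,\xi)$. By \ref{basic}(3) and (1), they have a common
extension with $h_\gamma(\xi)=(i,j(\xi),k)$, where we are free to choose $i$. One
of the two choices contradicts $(*)$.
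\end{proof}

\section{Getting the linear lifting}

We give $2^\alpha$ its Baire $\sigma$-algebra and the usual measure. Let
$L_\alpha$ be $L^\infty(2^\alpha)$ as computed in $V_\alpha$. A Baire function has
a code, consisting of a countable set of coordinates and a Borel code, and we read
it in every larger model as a function on $2^{\omega_2}$. Pointwise inequalities,
countable suprema and integrals are absolute. Thus the $L_\alpha$ form an
increasing chain of vector spaces over $\Q$, continuous at ordinals of uncountable
cofinality. For $\alpha<\omega_2$ we have $|L_\alpha|=\aleph_1$ in $V_\alpha$.

\begin{theorem}\label{chain}
There is an increasing sequence $\langle\rho_\alpha:\alpha\le\omega_2\rangle$
such that $\rho_\alpha$ is, in $V_\alpha$, a linear lifting for $2^\alpha$.
Moreover, writing $\rho$ for their union, for each $\alpha\in S_1$ we have:
\begin{enumerate}
\item[$(\otimes_\alpha)$] if $c=c_\alpha$ and
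$\langle a_s:s\in2^{<\omega}\rangle\in V_\alpha$ is a bounded family in
$L_\alpha$ with $a_s\le a_{s'}$ for $s\subseteq s'$, then at every point
\[\rho\Bigl(\sup_n a_{c\rest n}\Bigr)\ \ge\ \frac12\sum_{\varepsilon<2}\
\liminf_n\rho\Bigl(\sup_\nu a_{(c\rest n)\cc\varepsilon^\nu}\Bigr).\]
\end{enumerate}
\end{theorem}

Here $\varepsilon^\nu$ is the constant sequence of length $\nu$. The proof
occupies the section up to \ref{hard}. We choose $P_\alpha$-names for the
$\rho_\alpha$ by induction, so that
$\langle\rho_\beta:\beta\le\alpha\rangle\in V_\alpha$.

\begin{definition}\label{sub}
(1) Let $\Fn$ be the set of finite partial functions from $\omega_2$ to $2$. For
$\sigma\in\Fn$, $Y_\sigma$ is the mean value of $Y$ on the cylinder determined by
$\sigma$.

(2) A \emph{submartingale} on a countable set $I\subseteq\omega_2$ is a bounded
$g:\Fn\to\mathbb R$ such that $g(\sigma)=g(\sigma\rest I)$ and, for
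$\beta\notin\dom\sigma$,
\[2g(\sigma)\le g(\sigma\cup\{(\beta,0)\})+g(\sigma\cup\{(\beta,1)\}).\]
Let $g^\infty\in L^\infty(2^I)$ be its limit along an enumeration of $I$. We write
$\rho(g)$ for $\rho(g^\infty)$.

(3) Let $\dot Y$ be a name, in a c.c.c.\ forcing, for a member of
$L^\infty(2^\alpha)$. All our names are \emph{bounded}, that is, forced to have
norm at most a fixed integer. For a non-empty downward directed set $\F$ of
conditions let
\[\dot Y[\F](\sigma)=\inf\{r\in\Q:\text{some }q\in\F\text{ forces }
\dot Y_\sigma\le r\}.\]
\end{definition}

By the martingale convergence theorem, $g^\infty$ is the least $a$ such that
$a_\sigma\ge g(\sigma)$ for all $\sigma$. So $g\mapsto g^\infty$ is monotone,
additive and positively homogeneous, and it commutes with suprema of bounded
increasing sequences. The function $\dot Y[\F]$ is a submartingale on any
countable set of coordinates on which $\dot Y$ is forced to depend. It is
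sublinear in $\dot Y$. If a member of $\F$ forces a ground model upper or lower
bound on $\dot Y_\sigma$, then $\dot Y[\F](\sigma)$ obeys the same weak
inequality.

Suppose now that $\rho$ has been defined on a $\Q$-subspace $L^-$, containing $1$,
of a space $L'=L^\infty(2^\alpha)$. A \emph{majorant} on a $\Q$-subspace $A$ of
$L'$ is a map $N$ from $A$ to the bounded Baire functions which is subadditive
and positively $\Q$-homogeneous at every point, and satisfies:
\begin{enumerate}
\item[(M1)] $N(Y)\le0$ everywhere if $Y\le0$, and $N(a)\le\rho(a)$ everywhere if
$a\in A\cap L^-$;
\item[(M2)] $N(Y)\ge Y$ almost everywhere.
\end{enumerate}
The next lemma is a Hahn--Banach form of the induction of von Neumann and Stone.

\begin{lemma}\label{HB}
Let $L'$ be the union of a continuous increasing $\omega_1$-chain of countable
$\Q$-subspaces $A_\delta$. Suppose that $N_\delta$ is a majorant on $A_\delta$,
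and that $N_\delta\le N_{\delta'}$ on $A_\delta$ for $\delta<\delta'$. Then
$\rho$ extends to a linear lifting $\rho'$ on $L'$ with $\rho'\le N_\delta$ on
$A_\delta$.
\end{lemma}

\begin{proof}
We construct a $\Q$-linear choice of representatives $\rho'$ on $A_\delta$, below
$N_\delta$, by induction on $\delta$. As the $N_\delta$ increase, it suffices to
add one vector $Y\in A_\delta$ to a subspace $A\subseteq A_\delta$ on which
$\rho'\le N_\delta$. Put
\[f^-=\sup_{a\in A}\bigl(\rho'(a)-N_\delta(a-Y)\bigr),\qquad
f^+=\inf_{a\in A}\bigl(N_\delta(a+Y)-\rho'(a)\bigr).\]
These are bounded Baire functions. We have $f^-\le f^+$ everywhere by
subadditivity, and $f^-\le Y\le f^+$ almost everywhere by (M2). Truncate a Baire
representative of $Y$ between $f^-$ and $f^+$, and let this be $\rho'(Y)$.

By (M1), applied to $a$ and $-a$, the resulting map extends $\rho$. It is positive
by (M1), and it fixes $1$. Hence it is norm continuous, and so
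$\mathbb R$-linear.
\end{proof}

We begin the induction. The case $\alpha=0$ is trivial, and at limits of
uncountable cofinality we take unions. At stage $\alpha+1$ it is enough to extend
$\rho_\alpha$ to the space $L^\infty(2^\alpha)$ of $V_{\alpha+1}$, because
$2^{\alpha+1}$ consists of two copies of $2^\alpha$.

\begin{proposition}\label{easy}
The induction can be continued at limits of cofinality $\omega$, and from
$\alpha$ to $\alpha+1$ for $\alpha\in S_0\cup S_1$.
\end{proposition}

\begin{proof}
In each case we define one majorant on the whole space and apply \ref{HB}. Let
$\dot Y$ be a name for $Y$.

For the step from $\alpha\in S_0$, use $Q_\alpha$-names. Let $\F_n$ be the set of
conditions with first coordinate $x_\alpha\rest n$, and put
$N(Y)=\limsup_n\rho(\dot Y[\F_n])$.

For the step from $\alpha\in S_1$, use $Q_\alpha$-names. Let
$\F_{n,\varepsilon}=\{(c_\alpha\rest n)\cc\varepsilon^\nu:\nu<\omega\}$, and put
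\[N(Y)=\frac12\sum_{\varepsilon<2}\limsup_n\rho(\dot Y[\F_{n,\varepsilon}]).\]

For a limit $\alpha=\sup_n\alpha_n$ with $\alpha_n$ increasing, use
$P_\alpha$-names. Let $\F_n=G_{\alpha_n}$. Then
$g_n(\sigma)=\dot Y[\F_n](\sigma\rest\alpha_n)$ is a submartingale in
$V_{\alpha_n}$. Put $N(Y)=\limsup_n\rho(g_n)$.

These expressions are sublinear in $\dot Y$. Every condition in the generic filter
is extended by a member of $\F_n$ (or $\F_{n,\varepsilon}$) for all large $n$. So
they are $\le0$ when $Y\le0$, and therefore they do not depend on the name. If
$a\in L^-$, its canonical name gives $N(a)=\rho(a)$; in the limit case use a
$P_{\alpha_n}$-name. If $r<Y_\sigma$ is rational, then for large $n$ the functions
under the $\limsup$ have mean at least $r$ on the cylinder of $\sigma$. By Fatou's
lemma for bounded sequences, so does $N(Y)$. This proves (M2).

For $(\otimes_\alpha)$, let $\dot Y$ be the natural name for
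$-\sup_n a_{c\rest n}$. Each $s$ forces $\dot Y\le-a_s$. Hence
$\dot Y[\F_{n,\varepsilon}]^\infty\le-\sup_\nu a_{(c\rest n)\cc\varepsilon^\nu}$,
and $(\otimes_\alpha)$ follows from $\rho(Y)\le N(Y)$.
\end{proof}

There remains the step from $\gamma\in S_2$, at which the liftings were killed.
Fix $\gamma$, and write $Q,X,H$ for $Q_\gamma,X_\gamma,H_\gamma$. Let $K$ be the
generic filter on $Q$. Abbreviate
\[x^\xi=x_{e(\gamma,\xi)},\quad c^\xi=c_{\ell(\gamma,\xi)},\quad
W_\xi=V_{\ell(\gamma,\xi)},\quad Q^\xi=\{(t,h)\in Q:\dom h\subseteq\xi\}.\]
The real $c^\xi$ is Cohen over $W_\xi$. This model contains all the $x^\eta$, the
set $Q^\xi$, and the map $q\mapsto\hat q$ on $Q^\xi$. Note that $q=(t,h)$ and
$q'=(t',h')$ are compatible exactly when $h\cup h'$ and $\hat q\cup\hat q'$ are
functions.

We shall use upper limits modulo meagre sets. Let $B\subseteq T$ belong to $V$,
and let $\psi:2^B\to\mathbb R$ be bounded and Borel. For a finite partial function
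$\tau$ from $B$ to $2$, let $\psi^*(\tau)$ be the least $r$ such that $\psi\le r$
on a comeagre subset of the basic open set $[\tau]$. For $w\in2^B$ put
\[\Lambda^w\psi=\Lambda^w_y\,\psi(y)=\inf\{\psi^*(\tau):\tau\subseteq w\}.\]
The operation $\Lambda^w$ is monotone and sublinear, and it fixes constants. We
use it only for \emph{almost constant} $w$, that is, when $w=^*0$ or $w=^*1$, where
$=^*$ means equality off a finite set. Category quantifiers preserve Borel
dependence on parameters \cite[16.1]{Ke}, and they are computed absolutely from
Borel codes. So the same holds for $\Lambda^w$. For each $i<2$,
\begin{equation}\label{star}
\psi^*(\tau)=\sup\{\Lambda^w\psi:w\supseteq\tau,\ w=^*i\}.
\end{equation}
Indeed, if $r<\psi^*(\tau)$ then $\{\psi>r\}$ is comeagre in some
$[\tau']\subseteq[\tau]$, and $\Lambda^w\psi\ge r$ for all $w\in[\tau']$.

If $\psi(y)$ is a bounded Borel family of submartingales on a fixed $I$, we apply
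these operations at each $\sigma$. By monotonicity and sublinearity the results
are again submartingales on $I$.

\begin{definition}\label{frame}
Let $\dot Y\in V_\gamma$ be a $Q$-name for a member of $L^\infty(2^\gamma)$.

(1) $\dot Y$ \emph{lives below} $\delta<\omega_1$ if $W_\delta$ contains a
countable $I\subseteq\ell(\gamma,\delta)$ and a family of countable sets
$D_{\sigma,r}\subseteq Q^\delta$ (for $\dom\sigma\subseteq I$ and $r\in\Q$) with
the following properties. The name $\dot Y$ is forced to depend only on $I$. A
condition $q\in Q$ forces $\dot Y_\sigma\le r$ if and only if it is incompatible
with every member of $D_{\sigma,r}$.

(2) A \emph{frame} is a pair $(q,\bar B)$, where $q=(t,h)\in K$ and
$\bar B=\langle B_1,\ldots,B_p\rangle\in V$ is a finite, possibly empty, sequence
of subsets of $T$ which are disjoint from each other and from $\dom\hat q$.

(3) Given a frame, for $y_l\in2^{B_l}$ and almost constant $w_l\in2^{B_l}$ put
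\begin{align*}
\phi(y_1,\ldots,y_p)&=\dot Y\bigl[\{(t\cup t',h):
t'\subseteq y_1\cup\cdots\cup y_p\text{ finite}\}\bigr],\\
g(w_1,\ldots,w_p)&=\Lambda^{w_1}_{y_1}\cdots\Lambda^{w_p}_{y_p}\,
\phi(y_1,\ldots,y_p).
\end{align*}
The latter is a submartingale in $V_\gamma$, so $\rho$ is defined on it.

(4) Fix in $V$ an increasing sequence of finite sets $R_n$ with union $\Q$. Let
$X^{n,\varepsilon}:T\to2$ agree with $X$ on the finite set $R_n^{\le n}$ and equal
$\varepsilon$ elsewhere. For a function $f$ of the variable $w_l$ let
\[\mathsf A_lf=\frac12\sum_{\varepsilon<2}\limsup_n
f(X^{n,\varepsilon}\rest B_l).\]
Finally, taking these limits pointwise, put
\[N_{q,\bar B}(\dot Y)=\mathsf A_p\cdots\mathsf A_1\,\rho(g(w_1,\ldots,w_p)).\]
\end{definition}

Thus $N_{q,\bar B}(\dot Y)$ is a bounded Baire function coded in $V_{\gamma+1}$.
Notice that the $\mathsf A$'s and the $\Lambda$'s come in opposite orders.

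Every name lives below all large $\delta$. To see this, let $D_{\sigma,r}$ be
maximal among the antichains of conditions forcing $\dot Y_\sigma>r$. By the
c.c.c.\ these data are countable, so they appear before stage $\gamma$.

\begin{mlem}\label{shift}
Let $(q,\bar B)$ be a frame with $q=(t,h)$ and $p\ge1$, and let
$\bar B^-=\langle B_2,\ldots,B_p\rangle$.
\begin{enumerate}
\item $N_{q,\bar B}(\dot Y)\le N_{q,\bar B^-}(\dot Y)$ everywhere.
\item Suppose in addition that
\begin{enumerate}
\item[(a)] $q\in Q^\xi$ and $\dot Y$ lives below $\xi$,
\item[(b)] $b(x^\xi)\subseteq\dom t\cup B_1$,
\item[(c)] $q^+=(t,h^+)$, where $h^+=h\cup\{(\xi,H(\xi))\}$.
\end{enumerate}
Then $(q^+,\bar B^-)$ is a frame, and
$N_{q,\bar B}(\dot Y)\le N_{q^+,\bar B^-}(\dot Y)$ everywhere.
\end{enumerate}
\end{mlem}

\begin{proof}
That $(q^+,\bar B^-)$ is a frame follows from (b). Write $B=B_1$ and
$w^{n,\varepsilon}=X^{n,\varepsilon}\rest B$. Fix almost constant
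$w_2,\ldots,w_p$. With $\phi$ taken from the frame $(q,\bar B)$, put
\[\psi(y)=\Lambda^{w_2}_{y_2}\cdots\Lambda^{w_p}_{y_p}\,\phi(y,y_2,\ldots,y_p)
\qquad(y\in2^B).\]
Let $\phi'$ and $g'$ be the functions of \ref{frame}(3) for the frame on the right
side of the inequality, and let $\psi'=g'(w_2,\ldots,w_p)$. The operations
$\mathsf A_2,\ldots,\mathsf A_p$ are monotone, so it suffices to prove
\begin{equation}\label{goal}
\frac12\sum_{\varepsilon<2}\limsup_n\rho(\Lambda^{w^{n,\varepsilon}}\psi)
\ \le\ \rho(\psi').
\end{equation}
In part (1) we have $\phi(y,\cdot)\le\phi'$ for all $y$. So $\psi(y)\le\psi'$,
and (\ref{goal}) follows.

For part (2), let $H(\xi)=(i,j,k)$, $x=x^\xi$ and $c=c^\xi$. Let $I$ and the
$D_{\sigma,r}$ witness (a); we need only consider $\sigma$ with
$\dom\sigma\subseteq I$. By (a), the Borel functions $\phi$ and $\psi$ are coded
in $W_\xi$. For a finite or infinite binary sequence $s$ put
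\[\pi_s=\{(x\rest l,\,i):k\le l<|s|,\ s(l)=j,\ x\rest l\in B\}.\]
Then $\pi_c\subseteq X$, and by (b) the function attached to $q^+$ is
$\hat q\cup\pi_c$. Appending the value $1-j$ to $s$ does not change $\pi_s$.

\begin{claim}\label{cl1}
If $y\supseteq\pi_c$, then $\psi(y)\le\psi'$.
\end{claim}

\noindent{\em Proof of the claim:}\quad We show that $\phi(y,\cdot)\le\phi'$. Let
$t'$ be a finite partial function on $B_2\cup\cdots\cup B_p$ such that
$(t\cup t',h^+)$ forces $\dot Y_\sigma\le r$. For finite $s$ let
$q_s=(t\cup t'\cup\pi_s,h)\in Q^\xi$. It is enough to find $n$ such that
$q_{c\rest n}$ forces $\dot Y_\sigma\le r$. Consider the set of $s$ satisfying one
of the following:
\begin{enumerate}
\item[$(\alpha)$] $q_s$ is incompatible with every member of $D_{\sigma,r}$;
\item[$(\beta)$] $q_s$ is compatible with some $d\in D_{\sigma,r}$ such that all
nodes of $\dom\hat d\cap b(x)$ have length less than $|s|$.
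\end{enumerate}
This set belongs to $W_\xi$. It is dense, because $\dom\hat d\cap b(x)$ is finite
for $d\in Q^\xi$, and we can append copies of $1-j$ to $s$. So it contains some
$c\rest n$. If $(\beta)$ held for $c\rest n$, then $d$ would be compatible with
$(t\cup t',h^+)$, which is impossible. So $(\alpha)$ holds, as required.

\begin{claim}\label{cl2}
If $w$ is almost constant and $w\supseteq\pi_{(c\rest n)\cc j^\omega}$ for some
$n$, then $\Lambda^w\psi\le\psi'$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Fix $\sigma$ and a rational
$r<(\Lambda^w\psi)(\sigma)$. The Borel set $O=\{y:\psi(y)(\sigma)>r\}$ is coded
in $W_\xi$. For every finite $s\supseteq c\rest n$ we have $\pi_s\subseteq w$.
Hence $O$ is comeagre in $[\tau]$ for some finite $\tau\supseteq\pi_s$. We can
append copies of $1-j$ to $s$ until it is longer than all nodes of $\dom\tau$. By
genericity, therefore, there is a finite $\tau$ compatible with $\pi_c$ such that
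$M=[\tau]\setminus O$ is meagre.

For $c'\in2^\omega$ and $y\in2^B$, let $y\lhd c'$ equal $i$ on $\dom\pi_{c'}$ and
agree with $y$ elsewhere. The map $(c',y)\mapsto y\lhd c'$ is continuous. It is
also open: if $s$ is longer than all nodes of $\dom\tau'$, then the image of
$[s]\times[\tau']$ is $[\tau'']$, where $\tau''$ is $\tau'$ overwritten and
extended by $\pi_s$. So the preimage of $M$ is meagre. It is coded in $W_\xi$,
over which $c$ is Cohen. By the Kuratowski--Ulam theorem its section at $c$ is
meagre. Choose $y\in[\tau]$ outside this section. Then $y\lhd c$ lies in
$[\tau]\setminus M\subseteq O$ and extends $\pi_c$. By \ref{cl1},
$\psi'(\sigma)>r$. This proves the claim.
\medskip

For $s\in2^{<\omega}$ define
\[g_s=\sup\{\Lambda^w\psi:w=^*i,\ w\supseteq\pi_{s\cc j^\omega}\},\qquad
a_s=g_s^\infty.\]
The $g_s$ form a bounded family of submartingales on $I$, which increases with
$s$ and belongs to $W_\xi$. By \ref{cl2}, $g_{c\rest n}\le\psi'$ for all $n$. So
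$(\otimes_{\ell(\gamma,\xi)})$ gives
\begin{equation}\label{halves}
\rho(\psi')\ \ge\ \frac12\liminf_n\rho\Bigl(\sup_\nu a_{(c\rest n)\cc j^\nu}\Bigr)
+\frac12\liminf_n\rho\Bigl(\sup_\nu a_{(c\rest n)\cc(1-j)^\nu}\Bigr).
\end{equation}
We compare the two terms with those of (\ref{goal}).

First fix $n'$. For $n>n'$ we have
$w^{n',i}\supseteq\pi_{(c\rest n)\cc j^\omega}$, and so
$\Lambda^{w^{n',i}}\psi\le g_{c\rest n}$. Hence the first $\liminf$ in
(\ref{halves}) is at least $\sup_{n'}\rho(\Lambda^{w^{n',i}}\psi)$.

Next fix $n$, and let $s=c\rest n$. If $w=^*i$ and $w\supseteq\pi_s$, then
$w\supseteq\pi_{s\cc(1-j)^\nu\cc j^\omega}$ for large $\nu$. Also
$w^{n',1-i}\supseteq\pi_s$ for large $n'$. So by (\ref{star}), for large $n'$,
\[\sup_\nu g_{s\cc(1-j)^\nu}\ \ge\ \psi^*(\pi_s)\ \ge\
\Lambda^{w^{n',1-i}}\psi.\]
Passing to the limit of a submartingale commutes with this increasing supremum.
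Hence the second $\liminf$ in (\ref{halves}) is at least
$\limsup_{n'}\rho(\Lambda^{w^{n',1-i}}\psi)$. This proves (\ref{goal}).
\end{proof}

The point of \ref{shift}(2) is that its left side does not mention the sign of the
promise at $\xi$. It does require the branches to be listed in the order of their
indices. The eventual ordering of the $x^\xi$ lets us do this with countably many
frames.

\begin{proposition}\label{hard}
The induction can be continued from $\gamma$ to $\gamma+1$.
\end{proposition}

\begin{proof}
Work in $V_{\gamma+1}$, and let $L'=L^\infty(2^\gamma)$. Choose a name $\dot Y$
for each $Y\in L'$, taking the canonical one if $Y\in L_\gamma$. Write $L'$ as the
union of a continuous increasing chain of countable $\Q$-subspaces $A_\delta$.
There is a club of $\delta<\omega_1$ with these two properties:
\begin{itemize}
\item the names of the members of $A_\delta$ live below $\delta$;
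\item each true statement $Y''=Y+Y'$, $Y'=rY$, $Y\le0$ or $Y_\sigma>r$ about
members of $A_\delta$, with $r\in\Q$, is forced for their names by a member of
$K\cap Q^\delta$.
\end{itemize}
Here only countably many $\sigma$ matter for each name. We consider only $\delta$
in this club.

For $m<\omega$ and $v\in\Q$ let $B_{m,v}=\{s\in T:|s|>m,\ s(m)=v\}$. For
$l<\omega$ let $\bar B(\delta,m,l)$ list the sets $B_{m,v}$ with $v\in R_l$ and
$v\ge x^\delta(m)$, in increasing order of $v$. For finite $F\subseteq\delta$ let
\[q(F,m,l)=(X\rest R_l^{\le m},\,H\rest F).\]
If $m$ is large, then $x^\xi(m)<x^\delta(m)$ for all $\xi\in F$, and so
$(q(F,m,l),\bar B(\delta,m,l))$ is a frame for all $l$. For $Y\in A_\delta$ put
\[N_\delta(Y)=\inf_{F\in[\delta]^{<\aleph_0}}\ \limsup_m\ \limsup_l\
N_{q(F,m,l),\,\bar B(\delta,m,l)}(\dot Y).\]
This is a bounded Baire function. The expression after the infimum decreases as
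$F$ grows.

\begin{claim}
$N_\delta$ is a majorant on $A_\delta$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Every member of $K\cap Q^\delta$ is
extended by $q(F,m,l)$ once $F$, $m$ and $l$ are large. So in computing
$N_\delta$ we may assume that any one of the true statements listed above is
forced by all the conditions involved. The operations $\Lambda$, $\rho$,
$\mathsf A$ and $\limsup$, and the directed infimum over $F$, preserve
sublinearity and inequalities. Hence $N_\delta$ is sublinear, and
$N_\delta(Y)\le0$ if $Y\le0$. For $a\in A_\delta\cap L_\gamma$, every
$\phi(\bar y)$ is the martingale $\sigma\mapsto a_\sigma$, so
$N_\delta(a)=\rho(a)$.

Let $r<Y_\sigma$ be rational. For large $F,m,l$ we have
$g(\bar w)(\sigma)\ge r$ for all $\bar w$. So $\rho(g(\bar w))$ has mean at least
$r$ on the cylinder of $\sigma$. By Fatou's lemma and monotone convergence,
$N_\delta(Y)$ does too. This proves (M2).

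\begin{claim}
If $\delta<\delta'$ and $Y\in A_\delta$, then $N_\delta(Y)\le N_{\delta'}(Y)$.
\end{claim}

\noindent{\em Proof of the claim:}\quad Let $F'\subseteq\delta'$ be finite, and
let $F=F'\cap\delta$. Take $m$ so large that $\xi\mapsto x^\xi(m)$ is strictly
increasing on $F'\cup\{\delta,\delta'\}$. Take $l$ so large that $R_l$ contains
$x^\xi(0),\ldots,x^\xi(m)$ for all $\xi\in F'$. Start from the frame
$(q(F,m,l),\bar B(\delta,m,l))$, and remove the sets $B_{m,v}$ with
$v<x^{\delta'}(m)$ one at a time, in increasing order.

If $v=x^\xi(m)$ for some $\xi\in F'\setminus\delta$, use \ref{shift}(2). It
applies because the current condition is $q(F'\cap\xi,m,l)$, the name $\dot Y$
lives below $\delta\le\xi$, and $b(x^\xi)\subseteq R_l^{\le m}\cup B_{m,v}$. For
all other $v$ use \ref{shift}(1). We obtain
\[N_{q(F,m,l),\,\bar B(\delta,m,l)}(\dot Y)\ \le\
N_{q(F',m,l),\,\bar B(\delta',m,l)}(\dot Y).\]
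Now take the upper limits over $l$ and $m$, and the infimum over $F'$.
\medskip

By the two claims, \ref{HB} applies. This finishes \ref{hard}, and with it
\ref{chain}.
\end{proof}

\begin{conclusion}
Both clauses of Theorem \ref{main} are true in $V[G]$.
\end{conclusion}

\begin{proof}
Clause (B) is \ref{partB}. By \ref{chain}, $2^{\omega_2}$ has a linear lifting
$\rho$. For $\kappa\le\omega_2$, integrating $\rho(Y)$ over the coordinates
outside $\kappa$ gives a linear lifting $\rho^\kappa$ for $2^\kappa$, as in
\cite[1.3]{BS}.

Let $(\Omega,\Sigma,\lambda)$ have Maharam type at most $\aleph_2$. By Maharam's
theorem \cite[\S\S331--332]{Fr}, $\Omega$ splits into countably many sets
$\Omega_n\in\Sigma$ of positive measure such that the normalized measure algebra
of $\Omega_n$ is isomorphic to that of $2^{\kappa_n}$, for some
$\kappa_n\le\omega_2$. Choose measurable sets representing the coordinates. They
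define a measurable map $f_n:\Omega_n\to2^{\kappa_n}$ which induces the
isomorphism. The maps $Y\circ f_n\mapsto\rho^{\kappa_n}(Y)\circ f_n$ together form
a linear lifting for $\Omega$. This proves (A).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} M. R. Burke and W. Just, \emph{Liftings for Haar measure on
$\{0,1\}^\kappa$}, Israel J. Math. 73 (1991), 33--44.

\bibitem{BS} M. R. Burke and S. Shelah, \emph{Linear liftings for non-complete
probability spaces}, Israel J. Math. 79 (1992), 289--296.

\bibitem{CFZ} T. Carlson, R. Frankiewicz and P. Zbierski, \emph{Borel liftings of
the measure algebra and the failure of the continuum hypothesis}, Proc. Amer.
Math. Soc. 120 (1994), 1247--1250.

\bibitem{Fr} D. H. Fremlin, \emph{Measure Theory}, Volumes 3 and 5, Torres
Fremlin, Colchester.

\bibitem{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, \emph{Topics in the Theory
of Lifting}, Springer, 1969.

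\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{Mo} G. Mokobodzki, \emph{Rel\`evement bor\'elien compatible avec une
classe d'ensembles n\'egligeables. Application \`a la d\'esint\'egration des
mesures}, S\'eminaire de Probabilit\'es IX, Lecture Notes in Math. 465, Springer,
1975, 437--442.

\bibitem{NS} J. von Neumann and M. H. Stone, \emph{The determination of
representative elements in the residual classes of a Boolean algebra}, Fund.
Math. 25 (1935), 353--378.

\bibitem{Sh83} S. Shelah, \emph{Lifting problem of the measure algebra}, Israel
J. Math. 45 (1983), 90--96.

\bibitem{Sh636} S. Shelah, \emph{The lifting problem with the full ideal}, J.
Appl. Anal. 4 (1998), 1--17.

\bibitem{Si} W. Sierpi\'nski, \emph{Hypoth\`ese du continu}, Monografje
Matematyczne 4, Warsaw, 1934.

\end{thebibliography}

\end{document}
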